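\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\sU}{\mathsf U}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title{\bf\normalsize GRADED DECOMPOSITION NUMBERS FOR THE SYMPLECTIC BLOB ALGEBRA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute in closed form the graded decomposition numbers of the symplectic (two-boundary) blob algebra, roots of unity included, in every characteristic other than two. Finitely many degenerate relations among the parameters are excluded.
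\end{abstract}

\section{Introduction}

This article is about the symplectic blob algebra $B_n$ of Martin, Green and Parker \cite{MGP} and de Gier and Nichols \cite{GN}. The blob algebra $b_n$ of Martin and Saleur \cite{MS} is obtained from the Temperley--Lieb algebra by letting the strands interact with one boundary, and $B_n$ is obtained by letting them interact with both. It is a finite dimensional quotient of the affine Hecke algebra of type $C$.

\medskip
For one boundary the decomposition numbers are known. The ungraded ones were found in \cite{MW} in characteristic zero and in \cite{CGM} in positive characteristic. Using the grading constructed in \cite{PR}, Plaza \cite{Pl} gave a closed formula for the graded ones in characteristic zero. Libedinsky and Plaza \cite{LP} identified them with $p$-Kazhdan--Lusztig polynomials in characteristic $p$, and these results were extended to the generalized blob algebras in \cite{Bow,BCH}. For two boundaries much less is known. King, Martin and Parker \cite{KMP} determined the blocks over $\mathbb C$, and the decomposition numbers in many cases in which $q$ is not a root of unity. Recently Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} proved that $B_n$ is a graded cellular quotient of an orientifold quiver Hecke algebra. They conjectured that its graded decomposition matrix is computed by an algorithm modelled on that of Kleshchev and Nash \cite{KN}; see \cite[Conjecture 6.2]{BDDMP}.

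\medskip
Our main result, Theorem \ref{main}, extends Plaza's closed formula from one boundary to two, in every characteristic $p\ne2$. In the most degenerate case, where $q$ is a root of unity and both boundary parameters are critical, Plaza's monomials $t^{2j+\epsilon}$ with $0\le\epsilon\le2$ are replaced in characteristic zero by
\[
(j+1)\,t^{2j+\epsilon},\qquad 0\le\epsilon\le3 .
\]
Thus the decomposition numbers of $B_n$ are unbounded as $n$ grows, whereas those of $b_n$ over $\mathbb C$ are $0$ or $1$. In characteristic $p$ one gets a sum of such terms, governed by $p$-adic digits. In all other cases the answer does not depend on $p$. In characteristic zero it follows that the Kleshchev--Nash algorithm is valid for $B_n$, as predicted in \cite{BDDMP}; the precise statement we prove is Corollary \ref{KNcor}. As in \cite{Pl}, some degenerate parameters are left out. They are listed in (\ref{A}) and (\ref{B}).

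\medskip
The proof has two independent halves. First we find explicit alternating sums of graded cell characters that are invariant under $t\mapsto t^{-1}$. Then we control the ungraded multiplicities. In the critical case we do this by showing that every simple module in a non-trivial block is a simple module of a larger Temperley--Lieb algebra, cut down by two Jones--Wenzl idempotents. The idea of recovering graded multiplicities from ungraded ones is taken from \cite{Pl}, and the use of bar-invariance from \cite{KN}.

\medskip
The paper is arranged as follows. Section 2 contains a criterion for recognizing a graded decomposition matrix. In Section 3 we introduce $B_n$, state the results that we quote, and describe the grading on the cell modules. In Section 4 we express the degree function in terms of walks and walls. The formula is obtained in Section 5.

\section{Graded representation theory}

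Let $\mathcal R$ be a $\Z$-graded algebra over a field, whose identity is a sum of orthogonal idempotents $e(\bi)$ of degree zero. The graded character of a finite dimensional graded module $Y$ is the formal sum
\[
\ch_tY=\sum_{\bi}\sum_{j\in\Z}\dim(e(\bi)Y_j)\,t^j\,[\bi],
\]
and $\ch Y$ is its value at $t=1$. We call an expression \emph{bar-invariant} if it is fixed by $t\mapsto t^{-1}$. For a graded simple module $L$ we write $[Y:L]_t=\sum_j[Y:L\langle j\rangle]t^j$.

Let $\Lambda$ be a finite set with a function $k:\Lambda\to\Z$. A matrix indexed by $\Lambda$ is \emph{unitriangular} if its diagonal entries are $1$ and its other $(\la,\mu)$ entries vanish unless $k(\mu)>k(\la)$. Suppose that we have graded modules $\Delta(\la)$ and graded simple modules $L(\la)$, for $\la\in\Lambda$, such that:
\begin{itemize}
\item every composition factor of $\Delta(\la)$ is a shift of some $L(\mu)$;
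\item the matrix $D=([\Delta(\la):L(\mu)]_t)$ is unitriangular;
\item the characters $\ch_tL(\la)$ are bar-invariant and linearly independent over $\Z[t,t^{-1}]$.
\end{itemize}

\begin{lem}\label{criterion}
Let $N$ be a unitriangular matrix with off-diagonal entries in $t\Z[t]$. Assume that $\ch_t\Delta(\la)=\sum_\mu N_{\la\mu}E_\mu$ for all $\la$, where every $E_\mu$ is bar-invariant.
\begin{description}
\item[\rm(a)] If $D(1)\le N(1)$ entrywise, then $D=N$.
\item[\rm(b)] If $D(1)=N(1)A$ for a unitriangular matrix $A$ with entries in $\{0,1\}$, then $D=NA$.
\end{description}
\end{lem}

\begin{proof}
The unitriangular matrix $A'=N^{-1}D$ expresses the $E_\mu$ in terms of the simple characters, so it is bar-invariant. In case (a) let $A$ be the identity. We fix $\mu$ and show that $A'_{\la\mu}=A_{\la\mu}$ by descending induction on $k(\la)$. We may assume that $\la\neq\mu$. By induction,
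\[
D_{\la\mu}=A'_{\la\mu}+\sum_{k(\nu)>k(\la)}N_{\la\nu}A_{\nu\mu},
\]
and the last sum lies in $t\Z[t]$. Hence the coefficients of $A'_{\la\mu}$ in degrees $\le0$ are non-negative, and by bar-invariance so are all its coefficients. Setting $t=1$ gives $A'_{\la\mu}(1)\le0$ in case (a), and $A'_{\la\mu}(1)=A_{\la\mu}\le1$ in case (b). A bar-invariant element of $\mathbb N[t,t^{-1}]$ whose value at $1$ is at most $1$ is a constant.
\end{proof}

\section{The symplectic blob algebra}

From now on $\Bbbk$ is an algebraically closed field of characteristic $p\ne2$, possibly $p=0$. We fix $n\ge2$ and $q,q_0,q_n,\vt\in\Bbbk^\times$, and let $l\le\infty$ be the order of $q^2$. Put $\langle x\rangle=x+x^{-1}$ and
\[
\alpha_1=q_0q_n,\quad \alpha_2=-q_0q_n^{-1},\quad \mathcal S=\{\alpha_1^{\pm1},\alpha_2^{\pm1}\},\quad
\kappa=\begin{cases}\langle\vt q^{-1}\rangle-\langle\alpha_1q^{-1}\rangle,& n\text{ even},\\ \langle\vt\rangle-\langle\alpha_2\rangle,& n\text{ odd}.\end{cases}
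\]
The Hecke algebra $H_n$ is generated by $T_0,\dots,T_n$, subject to the braid relations of affine type $C_n$ and to $(T_i-q_i)(T_i+q_i^{-1})=0$, where $q_i=q$ for $0<i<n$. The elements
\[
X_1=T_1^{-1}\cdots T_{n-1}^{-1}T_nT_{n-1}\cdots T_1T_0,\qquad X_{j+1}=T_jX_jT_j\quad(1\le j<n)
\]
commute. For a finite dimensional $H_n$-module $Y$ and $\bi\in(\Bbbk^\times)^n$, let $e(\bi)Y$ be the generalized eigenspace of $(X_1,\dots,X_n)$ with eigenvalue $\bi$. This defines $\ch Y$.

\begin{defi}
Let $U_i=T_i-q_i$, and let $I_0$ and $I_1$ be the products of the $U_i$ over all even and all odd $i$, respectively. The \emph{symplectic blob algebra} $B_n$ is the quotient of $H_n$ by the relations
\begin{gather*}
U_iU_jU_i=U_i\qquad(|i-j|=1,\ 0<i,j<n),\\
U_1U_0U_1=\langle q_0q^{-1}\rangle U_1,\qquad U_{n-1}U_nU_{n-1}=\langle q_nq^{-1}\rangle U_{n-1},\\
I_0I_1I_0=\kappa I_0,\qquad I_1I_0I_1=\kappa I_1 .
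\end{gather*}
\end{defi}

We assume throughout that
\begin{gather}
q^4\ne1,\qquad \langle q_0\rangle,\ \langle q_n\rangle,\ \langle q_0q^{-1}\rangle,\ \langle q_nq^{-1}\rangle,\ \kappa\ \text{ are non-zero},\label{A}\\
\vt\notin\mathcal S,\qquad \beta^2\notin\{1,q^2,q^4\}\ \text{ for all }\beta\in\mathcal S\cup\{\vt\}.\label{B}
\end{gather}
In particular $l\ge3$, and $\mathcal S$ has four elements.

\medskip
A \emph{label} is a triple $\la=(k,\xi,\eta)$ with $k\in n+2\Z$, $\xi\in\{q_0,-q_0^{-1}\}$ and $\eta\in\{q_n,-q_n^{-1}\}$. We set $k(\la)=k$, $\beta(\la)=\xi\eta\in\mathcal S$ and $z(\la)=k-1$. Note that $\beta(\la)$ determines $\xi$ and $\eta$. Let $\Lambda$ consist of an extra symbol $\vt$ and the labels such that
\[
3\le k\le n,\quad\text{or}\quad k=2,\ \beta\ne\alpha_1^{-1},\quad\text{or}\quad k=1,\ \beta=\alpha_1 .
\]
For the extra symbol we put $k(\vt)=0$ and $\beta(\vt)=\vt$, and we let $z(\vt)\in\{-1,0\}$ have the parity of $n-1$. In all cases let $\zeta(\la)=\beta(\la)q^{z(\la)}$. We say that $\la$ and $\mu$ are \emph{linked} if $\zeta(\mu)=\zeta(\la)^{\pm1}$.

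The \emph{line of $\la$} is the real line, with the value $c(x)=\beta(\la)q^x$ attached to each integer $x$. An integer $x$ is a \emph{wall} if $c(x)^2=1$, and an even integer $x$ is a \emph{mark} if $c(x)\in\mathcal S$. By (\ref{B}), no mark is a wall, and $-1$ and $0$ are not walls. A \emph{walk} is a sequence of integers $\ft=(x_0,\dots,x_n)$ with $x_0$ odd and $\delta_j=x_j-x_{j-1}=\pm1$. Its \emph{residue sequence} $\bi^{\ft}$ is given by
\begin{equation}\label{res}
i_j=c(x_{j-1})^{\delta_j}q^j=c(x_j)^{\delta_j}q^{j-1}.
\end{equation}
Reflection in a wall preserves the set of marks and the residue of each step.

Let $\Std(\la)$ be the set of walks on the line of $\la$ with $x_n=z(\la)$ and, if $\la\ne\vt$, with $x_0<0$. For $\la\in\Lambda$, let $\ft^\la\in\Std(\la)$ be the walk that starts at $-1$, oscillates between $-1$ and $0$ for $n-k(\la)$ steps, and then goes to the right. We write $\bi^\la$ for its residue sequence.

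The next theorem collects the known facts on $B_n$ that we use. Denote by $V(m)$, for $m\in\{-n,-n+2,\dots,n\}$, the cell modules of the blob algebra generated by $U_0,\dots,U_{n-1}$.

\begin{teo}\label{known}
The algebra $B_n$ has cell modules $\Delta(\la)$, $\la\in\Lambda$, with the following properties.
\begin{description}
\item[\rm(a)] Each $\Delta(\la)$ has a simple head $L(\la)$, and these heads form a complete set of pairwise non-isomorphic simple modules.
\item[\rm(b)] $\ch\Delta(\la)=\sum_{\ft\in\Std(\la)}[\bi^\ft]$.
\item[\rm(c)] The restriction of $\Delta(k,\xi,\eta)$ to the blob algebra has a filtration with factors $V(\pm k),V(\pm(k+2)),\dots,V(\pm n)$, where the two signs correspond to the two values of $\xi$. The restriction of $\Delta(\vt)$ has a filtration in which every $V(m)$ occurs once. The same holds for $U_1,\dots,U_n$, with $\eta$ in place of $\xi$.
\end{description}
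\end{teo}

Here $\Delta(k,\xi,\eta)$ is the half-diagram module $W^{(n,k-1)}_{\pm,\pm}$ of \cite{GN}, the plus signs corresponding to $\xi=q_0$ and $\eta=q_n$, and $\Delta(\vt)$ is the half-diagram module of dimension $2^n$. Part (a) follows from the quasi-heredity of $B_n$ under (\ref{A}) \cite{MGP,GMP}. For (b), see \cite{DR} and \cite[Section 3]{BDDMP}. It is enough to know (b) for generic parameters, since the cell modules are free over the ring of Laurent polynomials in the parameters. The filtration in (c) is by the number of lines attached to the other boundary; see \cite{MGP,KMP}.

\begin{lem}\label{triang}
The sequence $\bi^\mu$ occurs exactly once in $\ch\Delta(\mu)$ and in $\ch L(\mu)$. It occurs in $\ch\Delta(\la)$ with $\la\neq\mu$ only if $k(\la)<k(\mu)$. The simple characters are linearly independent and the decomposition matrix is unitriangular. If $L(\mu)$ is a composition factor of $\Delta(\la)$, then $\la$ and $\mu$ are linked.
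\end{lem}

\begin{proof}
By (\ref{res}), every walk satisfies
\begin{equation}\label{turn}
i_ji_{j+1}=q^{2j}\ \text{ if it turns at time $j$},\qquad i_{j+1}=q^2i_j\ \text{ if it does not}.
\end{equation}
Both equations hold only when $x_j$ is a wall. So the residue sequence detects the turns away from the walls.

Let $\ft\in\Std(\la)$ have residue sequence $\bi^\mu$. Suppose first that $\la,\mu\neq\vt$, and let $k=k(\mu)$. Then $\ft$ turns at times $1,\dots,n-k$, so $k(\la)\le x_n-x_0\le k$. If $k(\la)=k$, this forces $\ft=\ft^\la$, and then $\beta(\la)=i_1=\beta(\mu)$ and $\la=\mu$. Suppose next that $\mu=\vt$, so that $\ft$ turns at all times. If $\la\ne\vt$ we get $k(\la)=1$ and $\ft=\ft^\la$, whence $\vt=i_1\in\mathcal S$, which is excluded. If $\la=\vt$, the two walks that always turn have different last residues, because $z(\vt)$ is not a wall.

Thus $K=(\dim e(\bi^\mu)\Delta(\la))$ is unitriangular. It is the product of the decomposition matrix and $K'=(\dim e(\bi^\mu)L(\la))$. Since $K'$ is invertible and $0\le K'\le K$, both factors are unitriangular. Finally, every $\ft\in\Std(\la)$ has $i_n=\zeta(\la)^{\pm1}q^{n-1}$, which gives the last claim.
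\end{proof}

We turn to the grading. Let $G=\langle s_0,\dots,s_{n-1}\rangle$ be the group of signed permutations. It acts on residue sequences, with $s_0$ inverting the first entry. Let $\Gamma$ be the union of the orbits of the $\bi^\la$, $\la\in\Lambda$. We need the following properties of the orientifold quiver Hecke algebra; see \cite{VV}, \cite{PW} and \cite[Section 4]{BDDMP}.

\begin{teo}\label{KLR}
There is a graded algebra $\mathcal R$ generated by orthogonal idempotents $e(\bi)$, $\bi\in\Gamma$, of degree $0$, by $y_1,\dots,y_n$ of degree $2$ commuting with them, and by $\psi_0,\dots,\psi_{n-1}$ with $\psi_je(\bi)=e(s_j\bi)\psi_j$, such that the following hold.
\begin{description}
\item[\rm(a)] For $j\geq1$, the degree of $\psi_je(\bi)$ is $-2$ if $i_j=i_{j+1}$, is $1$ if $i_j=q^{\pm2}i_{j+1}$, and is $0$ otherwise. The degree of $\psi_0e(\bi)$ is $-2$ if $i_1^2=1$, is $1$ if $i_1\in\mathcal S$, and is $0$ otherwise.
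\item[\rm(b)] Choose any reduced word for each $g\in G$, and let $\psi_g$ be the corresponding product. Then the elements $\psi_gy_1^{m_1}\cdots y_n^{m_n}e(\bi)$ span $\mathcal R$.
\item[\rm(c)] $\mathcal R$ has an anti-automorphism of degree zero that fixes every $e(\bi)$.
\item[\rm(d)] The defining relations of $\mathcal R$ depend only on which of the conditions $i=i'$, $i=q^2i'$ and $i\in\mathcal S$ hold among the residues and their inverses.
\item[\rm(e)] Finite dimensional $H_n$-modules with all eigenvalue sequences in $\Gamma$ are the same thing as finite dimensional $\mathcal R$-modules on which the $y_j$ are nilpotent, and the two meanings of $e(\bi)$ agree.
\end{description}
\end{teo}

Given a walk, write the number $\delta_jj$ in a box placed at $x_{j-1}+\delta_jj$. The boxes occupy the $n$ even integers between $x_n-n$ and $x_n+n$. In this way the walks ending at $x_n$ correspond to the increasing fillings of a row of $n$ boxes by numbers with absolute values $1,\dots,n$. If $\pm j$ lies in the box at $y$, then $i_j=c(y)^{\pm1}$. The group $G$ acts simply transitively on all fillings, increasing or not. We call $g\in G$ \emph{standard} if $g\ft^\la\in\Std(\la)$.

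Graded cell modules for $B_n$ were constructed in \cite{BDDMP}. We include a direct construction, by a Garnir argument in the style of \cite{KMR}, because we need the universal property. A grading on $\Delta(\la)$ is unique up to a shift, since this module is indecomposable.

\begin{teo}\label{univ}
Let $\la\in\Lambda$.
\begin{description}
\item[\rm(a)] $\Delta(\la)$ is the quotient of $\mathcal Re(\bi^\la)$ by the submodule generated by the $y_je(\bi^\la)$ and by the spaces $e(\bi)\mathcal Re(\bi^\la)$ with $\bi\notin\{\bi^\ft\mid\ft\in\Std(\la)\}$. In particular it is graded. The images of the $\psi_ge(\bi^\la)$ with $g$ standard form a homogeneous basis.
\item[\rm(b)] If $Y$ is a simple $H_n$-module with $\ch Y\le\ch\Delta(\la)$ and $e(\bi^\la)Y\ne0$, then $Y\cong L(\la)$.
\item[\rm(c)] $\ch_tL(\la)$ is bar-invariant.
\end{description}
\end{teo}

\begin{proof}
Let $Q$ be the quotient in (a) and $v$ its generator. By Lemma \ref{triang}, the space $e(\bi^\la)\Delta(\la)$ is one-dimensional and generates $\Delta(\la)$. Hence $Q$ maps onto $\Delta(\la)$. By comparing dimensions, it suffices to show that $\psi_gv=0$ for every non-standard $g$, for a suitable choice of reduced word.

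Put $k=k(\la)$, $\beta=\beta(\la)$, $\bi^\la=(i_1,\dots,i_n)$ and $i_{-j}=i_j^{-1}$. The filling $\ft^\la$ reads $\dots,-4,-2,1,3,5,\dots$, with $1$ in the box at $0$ and with consecutive entries from $n-k+1$ on. So $g$ is standard if and only if it sends to positive roots all the elements of the set $\Pi$ formed by
\[
2\varepsilon_1\ (\la\ne\vt),\qquad \varepsilon_1+\varepsilon_2\ (k<n),\qquad \varepsilon_{j+2}-\varepsilon_j\ (j<n-k),\qquad \varepsilon_{j+1}-\varepsilon_j\ (j>n-k).
\]
Every non-standard element has a reduced word ending in a word for a non-standard element $g$ whose proper right factors are all standard. We show that for such $g$ the sequence $g\bi^\la$ does not come from $\Std(\la)$, so that $\psi_gv=0$.

If $s_r$ is a left descent of $g$, then the inversion that it removes is the only inversion of $g$ in $\Pi$. Hence $r$ is unique, and $w=g^{-1}$ satisfies
\[
0<w(1)<\dots<w(r)>w(r+1)<\dots<w(n),
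\]
with the convention $w(0)=0$. Moreover $g\bi^\la=(i_{w(1)},\dots,i_{w(n)})$. There are three cases.

\emph{Case 1: $r=0$.} Then $g=s_0$ and $\la\neq\vt$. The sequence $s_0\bi^\la$ belongs to the walk obtained from $\ft^\la$ by moving $x_0$ to $1$. Its first $n-k+1$ steps meet no wall, begin to the left, and have total displacement $-1$. A walk in $\Std(\la)$ with the same residues has the same or the opposite first $n-k+1$ steps. As its total displacement is at least $k$, these steps are the opposite ones and it starts at $-1$. Its first residue is then $\beta\ne\beta^{-1}$, a contradiction.

\emph{Case 2: $(w(r),w(r+1))=(j+1,j)$ with $j>n-k$.} Then $g=s_j$. A walk in $\Std(\la)$ whose first $n-k$ residues are those of $\bi^\la$ has $x_{n-k}=x_0$. It therefore ends with $k$ steps to the right, and its residue sequence is $\bi^\la\ne s_j\bi^\la$.

\emph{Case 3: $(w(r),w(r+1))$ is $(j+2,j)$ with $j<n-k$, or $(2,-1)$, or $(1,-2)$.} Then $r\in\{j,j+1\}$ in the first situation, and $r=1$ in the other two. The entries of $g\bi^\la$ in positions $r$ and $r+1$ are $q^2\rho$ and $\rho$, where $\rho=i_j$, $\beta^{-1}$ or $\beta q^{-2}$, respectively. As $q^4\ne1$, condition (\ref{turn}) would force $\rho^2=q^{2r-2}$. Since $i_j$ is $\beta q^{j-1}$ or $\beta^{-1}q^j$, this gives $\beta^2\in\{1,q^2,q^4\}$, contrary to (\ref{B}).

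This proves (a). In (b), the module $Y$ is a quotient of $Q$. For (c), apply (b) to the graded dual of $L(\la)$, and note that $e(\bi^\la)L(\la)$ lies in degree zero.
\end{proof}

The modules $\Delta(\la)$ and $L(\la)$ now satisfy the hypotheses of Section 2.

\section{Degree function}

For $\ft=g\ft^\la\in\Std(\la)$ put $\deg\ft=\deg\psi_ge(\bi^\la)$. In this section we read this number off the walk.

Fix a real number that is not a wall, and call it the \emph{base point}. A step with one end on a wall has weight $\frac12$ if it lies on the same side of that wall as the base point, and weight $-\frac12$ if it does not. All other steps have weight $0$. Let $\omega(\ft)$ be the sum of the weights of the steps of $\ft$. Let $\phi(x,x')$ be the number of marks minus the number of walls lying strictly between $x$ and $x'$.

\begin{lem}\label{degree}
Let $\la\in\Lambda$ and $\ft\in\Std(\la)$. With base point $-\frac12$ we have
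\begin{equation}\label{deg}
\deg\ft=\omega(\ft)+\phi(x_0,-\tfrac12)-\tfrac12\,\#\{j\in\{0,n\}\mid x_j\text{ is a wall}\}.
\end{equation}
\end{lem}

\begin{proof}
Both sides vanish for $\ft^\la$. Right factors of a standard element are standard. So it suffices to compare the changes of the two sides when a simple reflection $s_j$ increases the length and takes a walk in $\Std(\la)$ to another one.

Such an $s_j$ moves $x_j$ from one side of $x=x_{j+1}$ to the other, and changes the sign of the sum of the entries in the boxes at $x-j$ and $x+j$. This sum is positive when $x_j=x-1$. In $\ft^\la$ the sum of the entries in these boxes is positive exactly when $x\ge0$. The length increases when the sign changes away from the one it has in $\ft^\la$. Hence $x_j$ moves to the right if $x\ge0$ and to the left if $x<0$, that is, away from the base point.

Let $j\ge1$. Then $i_j/i_{j+1}=c(x)^{\pm2}$. So the degree changes by $-2$ if $x$ is a wall, by $1$ if $x$ is next to a wall, and by $0$ otherwise. The same is true of $\omega$, and the other terms do not change.

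Let $j=0$. Then $i_1=c(x)^{\pm1}$. So the degree changes by $-2$ if $x$ is a wall, by $1$ if $x$ is a mark, and by $0$ otherwise. The three terms on the right of (\ref{deg}) change by $(-1,-1,0)$ if $x$ is a wall, and by $(0,1,0)$ if $x$ is a mark. They change by $(\frac12,0,-\frac12)$ if $x_0$ moves onto a wall, by $(\frac12,-1,\frac12)$ if it moves off one, and not at all in the remaining cases.
\end{proof}

Call a label $\la$ \emph{admissible} if $k(\la)\geq1$, or if $k(\la)\leq0$ and there is no wall in $[z(\la),0]$. For admissible $\la$ we define $\deg$ on $\Std(\la)$ by (\ref{deg}), and put
\[
\chi(\la)=\sum_{\ft\in\Std(\la)}t^{\deg\ft}[\bi^\ft].
\]
Thus $\chi(\la)=\ch_t\Delta(\la)$ if $\la\in\Lambda$, and $\chi(\la)=0$ if $k(\la)>n$. Put $(k,\xi,\eta)^\dagger=(2-k,-\xi^{-1},-\eta^{-1})$. The labels $\la$ and $\la^\dagger$ are linked.

We say that $\vt$ is \emph{isolated} if no label with $1\le k\le n$ is linked to it. In that case $\Delta(\vt)$ is simple by Lemma \ref{triang}. Otherwise we fix such a label $\nu$ with $k(\nu)$ minimal. Since $\vt\notin\mathcal S$ and $\kappa\ne0$, every label with $1\le k\le n$ that is linked to $\vt$ has $k\geq2$ and belongs to $\Lambda$. Applying $\dagger$ shows that no label linked to $\vt$ has $k(\nu^\dagger)<k<k(\nu)$.

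\begin{lem}\label{theta}
If $\vt$ is not isolated, then $\nu^\dagger$ is admissible and $\ch_t\Delta(\vt)=\chi(\nu^\dagger)+t\chi(\nu)$.
\end{lem}

\begin{proof}
A translation or a reflection identifies the line of $\vt$ with that of $\nu^\dagger$. It matches the end points, and preserves walls, marks and residues. Let $z=z(\nu^\dagger)<0$. It is neither a wall nor a mark. A mark $m$ gives a label linked to $\vt$ with $k=|m-z|+1$, so no mark is closer to $z$ than $0$ is. A wall in $(z,0)$ would reflect $0$ to a closer mark. Thus $[z,0)$ contains neither walls nor marks.

It follows that the walks of $\Std(\vt)$ with $x_0<0$ contribute $\chi(\nu^\dagger)$. The map $x\mapsto-x$ takes the other walks to $\Std(\nu)$. It preserves residues and lowers degrees by one, because the mark $0$ is no longer counted.
\end{proof}

For the rest of this section assume that $l<\infty$, and consider a line that has walls. The walls form a coset of $l\Z$ and cut the line into \emph{alcoves}. The reflections in the walls generate an infinite dihedral group $W$. Two integers $x,x'$ of the same parity are $W$-conjugate if and only if $c(x')=c(x)^{\pm1}$. Therefore two walks have the same residue sequence if and only if they have the same image in the segment $\mathbb R/W$.

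Fix such an image $\pi$. If $\pi$ begins or ends at an end point of the segment, we prolong it there by a step of length $\frac12$. Lifts of these short steps are weighted in $\omega$ like ordinary steps. The lifts of $\pi$ now start in one $W$-orbit and end in another, and each of these orbits meets every alcove once. Choose a point $z_0$ of the final orbit, and number the alcoves $A_i$ from left to right so that $z_0\in A_0$. Let $z_j\in A_j$ be the points of the final orbit and $o_i\in A_{-i}$ those of the initial orbit. For $i,j\ge0$ let $h(i,j)$ be the sum of $t^{\omega}$ over the lifts from $o_i$ to $z_j$, with the base point in one of $A_{-i},\dots,A_j$.

The relation between walks and the Hecke algebra of $W$ used in the next proof is familiar from \cite{BCS,LP}.

\begin{lem}\label{hecke}
The sum $h(i,j)$ does not depend on the choice of base point. There are Laurent polynomials $h_i$ and bar-invariant Laurent polynomials $\gamma_i$, for $i\in\Z$, almost all zero, such that $h(i,j)=h_{(-1)^j(i+j)}$ and
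\begin{equation}\label{star}
h_i-th_{i'}=\gamma_i+t\gamma_{-i'}\qquad\text{whenever }|i'|=|i|+1 .
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be a wall between $o_i$ and $z_j$. Reflect in $w$ the part of a lift between its first and last visits to $w$. This is an involution on lifts. It preserves the weights at the other walls, and negates the weights at $w$ of the reflected steps. The first step onto $w$ and the last step off $w$ have weights that cancel. Moving the base point across $w$ negates exactly the weights at $w$. This proves the first claim.

Now take the base point in $A_0$, and for $i\in\Z$ let $h_i$ be the sum of $t^\omega$ over the lifts from $o_i$ to $z_0$. The element of $W$ that takes $A_j$ to $A_0$ takes $o_i$ to $o_{(-1)^j(i+j)}$. This gives the formula for $h(i,j)$.

Let $w_i\in W$ take $A_0$ to $A_{-i}$. It has length $|i|$ with respect to the reflections in the walls of $A_0$. Read a lift backwards from $z_0$. At each visit to a wall it either crosses, with weight $0$, or bounces. A bounce has weight $1$ on the side of $A_0$ and weight $-1$ on the other side. This is the rule $H_w\underline H_s=H_{ws}+t^{\pm1}H_w$ in the Hecke algebra of $W$, where the sign is $+$ if $ws>w$. Hence $\sum_ih_iH_{w_i}$ is a product of Kazhdan--Lusztig generators $\underline H_s$, and its coefficients $\gamma_i$ in the Kazhdan--Lusztig basis are bar-invariant. For a dihedral group $\underline H_w=\sum_{w'\le w}t^{\ell(w)-\ell(w')}H_{w'}$. Thus
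\[
h_i=\gamma_i+\sum_{|y|>|i|}t^{|y|-|i|}\gamma_y,
\]
and (\ref{star}) follows.
\end{proof}

\section{Graded decomposition numbers}

For $x\in\Bbbk^\times\setminus\{1\}$, let $a(x)$ be the least positive integer $a$ with $q^{2a}=x$, if there is one. We define four \emph{moves} on labels $\la=(k,\xi,\eta)$:
\begin{align*}
\sigma_1\la&=(k+2a(-\xi^2),\,-\xi^{-1},\,\eta),& \sigma_3\la&=(k+2a(\zeta(\la)^{-2}),\,\xi,\,\eta),\\
\sigma_2\la&=(k+2a(-\eta^2),\,\xi,\,-\eta^{-1}),& \tau\la&=(k+2l,\,\xi,\,\eta).
\end{align*}
A move is undefined if the integer in it does not exist. In particular $\sigma_3\la$ is undefined if $\zeta(\la)^2=1$, and $\tau$ is undefined if $l=\infty$.

On the line of $\la$, the moves $\sigma_1$ and $\sigma_2$ keep the end point, and replace the mark $0$ by the mark $-2a(-\xi^2)$ or $-2a(-\eta^2)$. The move $\sigma_3$ reflects the end point in the first wall to its right. The moves commute. The move $\sigma_3$ inverts $\zeta$, and the others preserve it. If $l<\infty$, then $\sigma_i^2=\tau$ wherever $\sigma_i$ is defined.

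The \emph{type} of $\la$ is the number of terms of the list $-\xi^2,\,-\eta^2,\,\xi^2\eta^2$ that lie in $q^{2\Z}$. It is $0$, $1$ or $3$, and linked labels have the same type. Type $3$ means that both $-q_0^2$ and $-q_n^2$ lie in $q^{2\Z}$. We call this the \emph{critical case}.

For a positive integer with $p$-adic expansion $J=J_0+J_1p+\dots+J_mp^m$, where $J_m\ne0$, let $\mathcal D(J)$ be the set of sums of subsets of $\{J_0,J_1p,\dots,J_{m-1}p^{m-1}\}$. Put $\mathcal D(J)=\{0\}$ if $J=0$ or $p=0$. If $l<\infty$ and $\mu=(k,\xi,\eta)$ has type $3$, we set
\[
u(\mu)=k-1+a(-\xi^2)+a(-\eta^2),\qquad \mathcal D(\mu)=\mathcal D(\lfloor u(\mu)/l\rfloor).
\]

\begin{defi}\label{dd}
Let $\la$ and $\mu$ be labels. Put $d(\la,\mu)=0$ unless
\[
\mu=\tau^j\sigma_1^{\epsilon_1}\sigma_2^{\epsilon_2}\sigma_3^{\epsilon_3}\la\qquad\text{with }j\ge0\text{ and }\epsilon_1,\epsilon_2,\epsilon_3\in\{0,1\}.
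\]
Such an expression is unique, since $\xi$, $\eta$ and $\zeta$ determine the $\epsilon_i$. Given one, let $\epsilon=\epsilon_1+\epsilon_2+\epsilon_3$. If $l=\infty$, then $j=0$ and we put $d(\la,\mu)=t^\epsilon$. If $l<\infty$, we put
\[
d(\la,\mu)=\begin{cases}
t^j&\text{in type }0,\\[2pt]
t^{2j+\epsilon}&\text{in type }1,\\[2pt]
\displaystyle\sum_{i\in\mathcal D(\mu),\ i\le j}(j-i+1)\,t^{2(j-i)+\epsilon}&\text{in type }3.
\end{cases}
\]
\end{defi}

We shall prove that these polynomials give the graded decomposition numbers. In Sections \ref{s1}--\ref{s3} we assume that $l<\infty$, and we remove $\vt$ from $\Lambda$ if it is isolated. We write $\hat\vt=\nu^\dagger$, and $\hat\la=\la$ for the other elements of $\Lambda$. A non-empty sequence of moves takes $\hat\la$ either to a label with $k>n$ or to a label in $\Lambda$ with $k>k(\la)$.

\subsection{Bar-invariant characters.}\label{s1}

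Let the moves act on functions of labels by $(\sigma F)(\la)=F(\sigma\la)$, read as zero if $\sigma\la$ is undefined. On functions that vanish for $k>n$ we have the invertible operator
\begin{equation}\label{NN}
\mathcal N=\frac1{1-t\tau},\qquad \mathcal N=\frac{\prod_{i=1}^3(1+t\sigma_i)}{1-t^2\tau},\qquad \mathcal N=\frac{\prod_{i=1}^3(1+t\sigma_i)}{(1-t^2\tau)^2}
\end{equation}
in types $0$, $1$ and $3$, respectively. We define $E=\mathcal N^{-1}\chi$ on the labels $\hat\la$.

\begin{teo}\label{bar}
For every $\la\in\Lambda$, the character $E(\hat\la)$ is bar-invariant.
\end{teo}

\begin{proof}
To lighten the notation we write $\la=(k,\xi,\eta)$ for $\hat\la$, and we work on its line.

\emph{Lines without walls.} Here $E(\la)=\chi(\la)-t\chi(\sigma\la)$, where $\sigma=\tau$ in type $0$, and $\sigma$ is whichever of $\sigma_1,\sigma_2$ is defined in type $1$. In each case $\sigma$ replaces $0$ by the first mark $m$ to its left. By (\ref{deg}), $E(\la)$ is the sum of $[\bi^\ft]$ over the walks in $\Std(\la)$ with $x_0>m$. It does not involve $t$.

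\emph{Lines with walls.} Fix a residue sequence $\bi$ that occurs in one of the characters $\chi$ involved in $E(\la)$, and use the notation of Lemma \ref{hecke} for the corresponding $\pi$. Take $z_0=z(\la)$ if this is not a wall, and $z_0=z(\la)+\frac12$ if it is. For a mark $m\le0$, let $\la_m$ be the label obtained by keeping the end point and replacing the mark $0$ by $m$. Put
\[
f_m(x)=\begin{cases}t^{\phi(x,m)},&x<m,\\0,&x>m,\end{cases}\qquad F(m,j)=\sum_{i\ge0}f_m(o_i)\,h(i,j).
\]
By admissibility, $m$ lies in $A_0$ or to its left. So $o_i<m$ implies $i\geq0$, and $m$ is then an allowed base point for $h(i,j)$.

We compare $F$ with (\ref{deg}). If $\pi$ was prolonged at its beginning, each walk has two prolongations there, and together they multiply its contribution by $t+t^{-1}$. This common factor does not affect bar-invariance, and we ignore it. If $z(\la)$ is not a wall, then $F(m,j)$ is the coefficient of $[\bi]$ in $\chi(\sigma_3^j\la_m)$. If $z(\la)$ is a wall, then $z_{2j}=z(\la)+2jl+\frac12$ and $z_{2j-1}=z_{2j}-1$. In this case $F(m,2j)$ is the coefficient of $[\bi]$ in $\chi(\tau^j\la_m)$, and
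\begin{equation}\label{sing}
F(m,2j-1)=tF(m,2j)\qquad(j\ge1).
\end{equation}

\emph{Type $1$.} Here $E(\la)$ is $\chi(\la)-t\chi(\sigma_3\la)$ if $z(\la)$ is not a wall, and $\chi(\la)-t^2\chi(\tau\la)$ if it is. In both cases, by (\ref{sing}) and (\ref{star}), the coefficient of $[\bi]$ is
\[
F(0,0)-tF(0,1)=\sum_{i\geq0}f_0(o_i)(h_i-th_{-i-1})=\sum_{i\geq0}f_0(o_i)(\gamma_i+t\gamma_{i+1}).
\]
Each alcove contains one mark. The interval $(o_{i+1},o_i)$ is symmetric about the wall it contains, so these intervals contain alternately two marks and none. Let $i_0$ be least with $o_{i_0}<0$. Then $f_0$ takes the values $1,t^{-1},1,t^{-1},\dots$ at $o_{i_0},o_{i_0+1},\dots$. The coefficient is therefore
\[
\sum_{i=i_0,\,i_0+2,\dots}\bigl(\gamma_i+(t+t^{-1})\gamma_{i+1}+\gamma_{i+2}\bigr),
\]
which is bar-invariant.

\emph{Type $3$.} Put $a=a(-\xi^2)$, $a'=a(-\eta^2)$ and
\begin{equation}\label{CC}
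C=(1-t\sigma_1)(1-t\sigma_2)\chi=(1+t\sigma_3)E .
\end{equation}
We change the coordinate to $u=x+a+a'$. The walls are now the multiples of $l$. The marks in $(0,l)$ are $m_1=|a-a'|$ and $m_2=\min(a+a',2l-a-a')$, and $m_1<m_2$. The label $\la$ corresponds to the mark $a+a'$, the labels $\sigma_1\la$ and $\sigma_2\la$ to the marks $\pm m_1$, and $\sigma_1\sigma_2\la$ to $-a-a'$. So the coefficient of $[\bi]$ in $E(\la)$ is
\begin{equation}\label{coef}
\sum_{j\ge0}(-t)^j\sum_{i\ge0}f(o_i)\,h(i,j),\qquad f=f_{a+a'}-tf_{m_1}-tf_{-m_1}+t^2f_{-a-a'}.
\end{equation}
This is also correct when $z(\la)$ is a wall, because the terms with $j\ge1$ then cancel in pairs by (\ref{sing}).

Each of the intervals $(m_1,a+a')$ and $(-a-a',-m_1)$ contains as many marks as walls. Hence $f_{a+a'}=tf_{m_1}$ to the left of $m_1$, and $f_{-m_1}=tf_{-a-a'}$ to the left of $-a-a'$. So $f$ equals $f_{a+a'}$ on the first interval, equals $-tf_{-m_1}$ on the second, and vanishes elsewhere. Let $o$ be the point of the initial orbit in $(0,l)$. There are three possibilities.
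\begin{itemize}
\item If $m_1<o<m_2$, the non-zero values of $f$ on the orbit are $1,-t$, taken at $o,-o$.
\item If $o>m_2$ and $a+a'>l$, they are $1,t^{-1},-t^2,-t$, taken at $2l-o,\ o,\ -o,\ o-2l$.
\item Otherwise $f$ vanishes on the orbit.
\end{itemize}
Now
\[
(1,t^{-1},-t^2,-t)=(1,-t,0,0)+(t+t^{-1})(0,1,-t,0)+(0,0,1,-t).
\]
So in every case there are bar-invariant $c_i$, independent of $j$, such that the inner sum in (\ref{coef}) is
\[
\sum_{i\ge0}c_i\bigl(h(i,j)-t\,h(i+1,j)\bigr)=\sum_{i\ge0}c_i\bigl(\gamma_{(-1)^j(i+j)}+t\gamma_{(-1)^{j+1}(i+j+1)}\bigr),
\]
by (\ref{star}). The sum over $j$ telescopes to $\sum_ic_i\gamma_i$, which is bar-invariant.
\end{proof}

Expanding $\chi=\mathcal NE$, and using Lemma \ref{theta} for the row of $\vt$, we obtain
\begin{equation}\label{Nmat}
\ch_t\Delta(\la)=\sum_{\mu\in\Lambda}N_{\la\mu}E(\hat\mu),
\end{equation}
where $N$ is unitriangular with off-diagonal entries in $t\mathbb N[t]$. To apply Lemma \ref{criterion}, it remains to study the ungraded decomposition matrix $D(1)$.

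\subsection{The non-critical case.}

\begin{lem}\label{noncrit}
In the non-critical case, $D=N$.
\end{lem}

\begin{proof}
Suppose that $-q_0^2\notin q^{2\Z}$; the argument for $q_n$ is the same. The blob algebra generated by $U_0,\dots,U_{n-1}$ is then semisimple \cite{MW,CGM}, so the $V(m)$ are simple and pairwise non-isomorphic.

Let $\mu\ne\vt$. By Theorem \ref{known}(c), the summand $V(\pm k(\mu))$ of $\Delta(\mu)$ does not occur in any $\Delta(\mu')$ with $k(\mu')>k(\mu)$. By Lemma \ref{triang} it therefore occurs in $L(\mu)$. Using Theorem \ref{known}(c) again, we see that $D_{\la\mu}(1)\le1$ for all $\la$. If $\la\ne\vt$, equality requires that $\mu$ be linked to $\la$, have the same $\xi$, and satisfy $k(\mu)\geq k(\la)$.

Consider any two linked labels $\la=(k,\xi,\eta)$ and $\mu=(k',\xi,\eta')$ with $k'\geq k$. If $\eta'=\eta$, then $q^{k'-k}$ is $1$ or $\zeta(\la)^{-2}$, so $\mu$ is $\tau^j\la$ or $\tau^j\sigma_3\la$. If $\eta'=-\eta^{-1}$, then $q^{k'-k}$ is $-\eta^2$ or $-\xi^{-2}q^{2-2k}$. The second value is impossible, so $\mu=\tau^j\sigma_2\la$. In all these cases $E(\mu)$ occurs in $(\mathcal NE)(\la)$ with a power of $t$ as its coefficient.

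This gives $D(1)\le N(1)$ in all rows except that of $\vt$. A label $\mu\in\Lambda$ linked to $\vt$ has $k(\mu)\ge k(\nu)>k(\nu^\dagger)$, and shares its $\xi$ with one of $\nu$ and $\nu^\dagger$. So $N_{\vt\mu}(1)=1$ as well. Now apply Lemma \ref{criterion}(a).
\end{proof}

\subsection{The critical case.}\label{s3}

Write $[j]=(q^j-q^{-j})/(q-q^{-1})$. Let $TL_M$ be the Temperley--Lieb algebra on $M$ strands, with generators $\sU_i$ satisfying $\sU_i^2=-[2]\sU_i$. Put $\sT_i=\sU_i+q$, and let $Z_j=\sT_{j-1}\cdots\sT_1\sT_1\cdots\sT_{j-1}$ be the Jucys--Murphy elements. Let $S_M(u)$ be the cell module with $u-1$ through strands, and $\bar S_M(u)$ its simple head. We use the known decomposition numbers of $TL_M$ in the following form.

\begin{teo}[{see \cite[Section 8]{Sp}}]\label{TLdec}
Let $u'=Jl+R$ with $0\le R<l$. Then $[S_M(u):\bar S_M(u')]$ is $1$ if $u=(J-2i)l\pm R$ for some $i\in\mathcal D(J)$, and is $0$ otherwise.
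\end{teo}

Fix $\xi$ and $\eta$, and put
\[
a=a(-\xi^2),\quad a'=a(-\eta^2),\quad r=a-1,\quad s=a'-1,\quad M=r+n+s .
\]
The Jones--Wenzl idempotents $P_j$ exist for $j<l$, and $r,s\leq l-2$. Let $P\in TL_M$ be the product of $P_r$ on the first $r$ strands and $P_s$ on the last $s$ strands. Let $Z'$ be the left-right mirror image of $Z_{s+1}$.

Truncations of this kind are the boundary seam and valenced algebras of \cite{MRR,FP,Sp2}, and the action of $H_n$ below is the usual cabled one, as in \cite{DR}. Generators were found in \cite{MRR} for one seam, and in \cite{FP} when the number of strands is less than $l$. We need two seams and any number of strands.

\begin{lem}\label{onto}
There is a surjective homomorphism $H_n\to P\,TL_M\,P$ given by
\[
T_0\mapsto\xi q^{-2r}Z_{r+1}P,\qquad T_i\mapsto\sT_{r+i}P\quad(0<i<n),\qquad T_n\mapsto\eta q^{-2s}Z'P .
\]
\end{lem}

\begin{proof}
The braids involved are the generators of the braid group with two poles, the poles being replaced by $r$ and $s$ parallel strands. They commute with $P$ and satisfy the braid relations. If $r=0$, then $T_0\mapsto\xi P$. If $r\ge1$, then $Z_{r+1}$ acts by $q^{2r}$ on $P_{r+1}$, and by $q^{-2}$ on
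\[
P_r-P_{r+1}=-\tfrac{[r]}{[r+1]}P_r\sU_rP_r .
\]
Since $\xi q^{-2a}=-\xi^{-1}\ne\xi$, the image of $T_0$ satisfies its quadratic relation, and $T_0-\xi$ maps to a non-zero multiple of $P\sU_rP$. The same applies to $T_n$. So the homomorphism exists, and its image $\mathcal A$ contains every $P\sU_jP$.

We show by induction on the length of a word $w$ in the $\sU_j$ that $PwP\in\mathcal A$. We may assume that $w$ is non-empty and is not a multiple of a shorter word. Let $\sU_j$ be its first letter. If $j<r$ or $j>r+n$, then $Pw=0$. If $r<j<r+n$, then $\sU_j$ commutes with $P$ and induction applies. By symmetry we may assume that $j=r$.

Let $m\le r$ be the smallest index in $w$. By the normal form of Jones \cite{Jo}, commutations bring $w$ to the form $\sU_i\sU_{i-1}\cdots\sU_mw'$, where all indices in $w'$ exceed $m$. Commutations do not change the relative order of the letters $\sU_r$ and $\sU_{r+1}$, so $i\le r$. If $i<r$, then $Pw=0$, so let $i=r$. The expansion
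\[
P_r=P_{r-1}\sum_{j=1}^r\frac{[j]}{[r]}\,\sU_{r-1}\cdots\sU_j
\]
(see \cite{Mo}) gives
\[
(P\sU_rP)(Pw'P)=\sum_{j=1}^r\frac{[j]}{[r]}\,P\,\sU_r\sU_{r-1}\cdots\sU_j\,w'P .
\]
The left side and the terms with $j>m$ lie in $\mathcal A$ by induction. The terms with $j<m$ vanish, since $\sU_j$ then commutes with $w'$ and kills $P$. The remaining term is $\frac{[m]}{[r]}PwP$, and $[m]\ne0$.
\end{proof}

\begin{teo}\label{simples}
Let $\la\in\Lambda$ with $\hat\la=(k,\xi,\eta)$, and let $u=u(\hat\la)$. With $C$ as in {\rm(\ref{CC})}, we have
\[
\ch PS_M(u)=C(\hat\la)|_{t=1}\qquad\text{and}\qquad L(\la)\cong P\bar S_M(u).
\]
\end{teo}

\begin{proof}
We use the coordinate $x+a+a'$ from the proof of Theorem \ref{bar}. In it the end point is $u$, and $0$ is a wall to the left of the mark $a+a'$. So $u\geq1$ by admissibility, and $u\le M+1$ because $k\le n$.

Conjugate by the positive braid that carries the last $s$ strands across the $n$ middle strands. This turns $P$ into $P'=P_r\otimes P_s\otimes1_n$. By an isotopy of braids, it turns the image of $X_j$ into $\xi\eta q^{-2r-2s}Z_{r+s+j}P'$.

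Restrict $S_M(u)$ one strand at a time down to $TL_{r+s}$. We get a filtration with one factor $S_{r+s}(u_0)$ for each walk $u_0,u_1,\dots,u_n=u$ in the positive integers, where $S_{r+s}(u_0)=0$ if $u_0>r+s+1$. On this factor $Z_{r+s+j}$ acts by $q$ raised to twice the content of the box added at step $j$, that is, by $q^{r+s+j-2+\delta_ju_{j-1}}$. Hence $X_j$ acts by
\[
\xi\eta q^{-a-a'}q^{\delta_ju_{j-1}}q^j .
\]
Since $\xi\eta q^{-a-a'}=\pm1$, this is the residue (\ref{res}). By the Clebsch--Gordan rule, $P'S_{r+s}(u_0)$ has dimension one if $|a-a'|<u_0<a+a'$, and is zero otherwise. (The rank of the idempotent $P'$ is the same as for generic $q$.)

So $\ch PS_M(u)$ is the sum of $[\bi^\ft]$ over the walks to $u$ that start in this interval and avoid the wall $0$. In particular $\ch PS_M(u)\le\ch\Delta(\la)$. Reflecting the part before the first visit to $0$ matches the walks from $u_0$ that visit $0$ with all the walks from $-u_0$, and it preserves residues. Thus $\ch PS_M(u)$ counts the walks starting in $(|a-a'|,a+a')$, minus those starting in $(-a-a',-|a-a'|)$. This is $C(\hat\la)$ at $t=1$.

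By Lemmas \ref{triang} and \ref{theta}, the sequence $\bi^\la$ occurs in this character. By Theorem \ref{TLdec}, the other composition factors of $S_M(u)$ have the form $\bar S_M(u(\mu))$, where $\mu\in\Lambda$ is obtained from $\hat\la$ by the moves $\sigma_3$ and $\tau$. For these, $\ch P\bar S_M(u(\mu))\le\ch\Delta(\mu)$ does not contain $\bi^\la$. Hence $\bi^\la$ occurs in $P\bar S_M(u)$. This is a non-zero idempotent truncation of a simple module, so it is a simple $H_n$-module by Lemma \ref{onto}. Theorem \ref{univ}(b) identifies it with $L(\la)$.
\end{proof}

\begin{cor}\label{crit}
In the critical case $D=NA$, where $A_{\la\mu}=1$ if $\hat\mu=\tau^i\hat\la$ for some $i\in\mathcal D(\hat\mu)$, and $A_{\la\mu}=0$ otherwise.
\end{cor}

\begin{proof}
Let $\hat\la$ and $\hat\mu$ have the same $\xi$ and $\eta$, and write $u(\hat\mu)=Jl+R$. The equation $u(\hat\la)=(J-2i)l+R$ says that $\hat\mu=\tau^i\hat\la$. For $R\ne0$, the equation $u(\hat\la)=(J-2i)l-R$ says that $\hat\mu=\tau^i\sigma_3\hat\la$.

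Put $E'(\hat\la)=\sum_\mu A_{\la\mu}\ch L(\mu)$. Multiplication by $P$ is exact, so Theorems \ref{TLdec} and \ref{simples} give $C|_{t=1}=(1+\sigma_3)E'$. The operator $1+\sigma_3$ is invertible, so (\ref{CC}) yields $E|_{t=1}=E'$. By (\ref{Nmat}) we get $D(1)=N(1)A$, and Lemma \ref{criterion}(b) applies.
\end{proof}

\subsection{The closed formula.}

We can now prove our main result. Here $q$ need not be a root of unity.

\begin{teo}\label{main}
Let $\Bbbk$ have characteristic $p\ne2$, and assume {\rm(\ref{A})} and {\rm(\ref{B})}. Let $d$ be as in Definition \ref{dd}.
\begin{description}
\item[\rm(a)] For all $\la,\mu\in\Lambda\setminus\{\vt\}$,
\[
[\Delta(\la):L(\mu)]_t=d(\la,\mu).
\]
\item[\rm(b)] The module $L(\vt)$ occurs only as the head of $\Delta(\vt)$. If $\vt$ is isolated, then $\Delta(\vt)$ is simple. Otherwise let $\nu$ be a label linked to $\vt$ with $k(\nu)\ge1$ minimal. Then for all $\mu\in\Lambda\setminus\{\vt\}$,
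\[
[\Delta(\vt):L(\mu)]_t=d(\nu^\dagger,\mu)+t\,d(\nu,\mu).
\]
\end{description}
\end{teo}

\begin{proof}
The first two claims of (b) follow from Lemma \ref{triang}. If $l<\infty$, the formulas are Lemma \ref{noncrit} and Corollary \ref{crit}, written out by means of (\ref{NN}) and the expansion $(1-t^2\tau)^{-2}=\sum_j(j+1)t^{2j}\tau^j$.

Let $l=\infty$. The subgroup of $\Bbbk^\times$ generated by $-1,q,q_0,q_n,\vt$ is the product of a finite group and a free abelian group. Map it to $\Bbbk^\times$ by fixing the finite group and sending the free generators to roots of unity of distinct large prime orders. This homomorphism can be made injective on any given finite subset.

Conditions (\ref{A}) and (\ref{B}), and the moves and links between labels with $2-n\le k\le n$ and $\vt$, depend only on finitely many equalities and inequalities in this group. By Theorems \ref{KLR}(d) and \ref{univ}(a), so do $\mathcal R$ and the graded modules $\Delta(\la)$. We may therefore replace the parameters by ones with $n<l<\infty$ without changing any of these. For the new parameters $\tau$ raises $k$ by more than $2n$, so only $j=0$ occurs. All three cases of Definition \ref{dd} then give $t^\epsilon$, as required.
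\end{proof}

\begin{cor}\label{KNcor}
Suppose that $p=0$, or that $l=\infty$, or that we are in the non-critical case. Then $[\Delta(\la):L(\mu)]_t\in t\mathbb N[t]$ for all $\la\ne\mu$. Consequently the Kleshchev--Nash algorithm computes $D$, in the following sense. The matrix with entries
\[
\sum_{\ft\in\Std(\la),\ \bi^\ft=\bi^\mu}t^{\deg\ft}
\]
factors uniquely as a unitriangular matrix with off-diagonal entries in $t\Z[t]$ times a bar-invariant unitriangular matrix. The first factor is the graded decomposition matrix, and the second records the graded dimensions of the spaces $e(\bi^\mu)L(\la)$.
\end{cor}

\begin{proof}
The first claim is read off from Theorem \ref{main}. Together with Lemma \ref{triang} and Theorem \ref{univ}(c), it gives the stated factorization. Two such factorizations differ by a unitriangular matrix whose off-diagonal entries are bar-invariant and lie in $t\Z[t]$, and these entries must vanish.
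\end{proof}

\begin{exa}
Let $l=11$, $q_0^2=-q^{10}$ and $q_n^2=-q^4$. Let $n\ge47$ be odd, and take $\la=(3,q_0,q_n)$. Then $u(\la)=9$, and the moves $\sigma_1,\sigma_2,\sigma_3,\tau$ raise $k(\la)$ by $10,4,4,22$. For $\mu=\tau^2\la=(47,q_0,q_n)$ we have $\lfloor u(\mu)/l\rfloor=4$. Hence $[\Delta(\la):L(\mu)]_t=3t^4$ if $p=0$ or $p\ge5$. If $p=3$, then $\mathcal D(\mu)=\{0,1\}$ and the multiplicity is $3t^4+2t^2$.
\end{exa}

\begin{rem}
The formula of \cite{Pl} for the blob algebra assigns the values $t^{2j},t^{2j+1},t^{2j+1},t^{2j+2}$ to the successive weights of a non-wall orbit, and the values $t^{2j},t^{2j+1}$ to those of a wall orbit. These are the coefficients of
\[
\frac{(1+t\sigma_1)(1+t\sigma_3)}{1-t^2\tau}=(1-t\sigma_2)\,\mathcal N ,
\]
with $\mathcal N$ of type $3$. So the one-boundary formula is the first difference $d(\la,\mu)-t\,d(\sigma_2\la,\mu)$ of the formula in Theorem \ref{main} for $p=0$. The second boundary contributes exactly the factor $(1-t\sigma_2)^{-1}$.
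\end{rem}

\begin{thebibliography}{99}\small

\bibitem{Bow} C. Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. 144 (2022).

\bibitem{BCH} C. Bowman, A. Cox, A. Hazi, \emph{Path isomorphisms between quiver Hecke and diagrammatic Bott--Samelson endomorphism algebras}, Adv. Math. 429 (2023).

\bibitem{BCS} C. Bowman, A. Cox, L. Speyer, \emph{A family of graded decomposition numbers for diagrammatic Cherednik algebras}, Int. Math. Res. Not. (2017); arXiv:1503.07088.

\bibitem{BDDMP} C. Bowman, Z. Daugherty, M. De Visscher, R. Muth, L. Poulain d'Andecy, \emph{The orientifold Temperley--Lieb algebra}, arXiv:2601.04012.

\bibitem{CGM} A. Cox, J. Graham, P. Martin, \emph{The blob algebra in positive characteristic}, J. Algebra 266 (2003), 584--635.

\bibitem{DR} Z. Daugherty, A. Ram, \emph{Calibrated representations of two boundary Temperley--Lieb algebras}, arXiv:2009.02812.

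\bibitem{FP} S. Flores, E. Peltola, \emph{Generators, projectors, and the Jones--Wenzl algebra}, arXiv:1811.12364.

\bibitem{GN} J. de Gier, A. Nichols, \emph{The two-boundary Temperley--Lieb algebra}, J. Algebra 321 (2009); arXiv:math/0703338.

\bibitem{GMP} R. Green, P. Martin, A. Parker, \emph{A presentation for the symplectic blob algebra}, J. Algebra Appl. 11 (2012).

\bibitem{Jo} V. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{KMP} O. King, P. Martin, A. Parker, \emph{Blocks for the symplectic blob algebra over the complex field}, arXiv:1611.06968.

\bibitem{KMR} A. Kleshchev, A. Mathas, A. Ram, \emph{Universal graded Specht modules for cyclotomic Hecke algebras}, Proc. Lond. Math. Soc. 105 (2012).

\bibitem{KN} A. Kleshchev, D. Nash, \emph{An interpretation of the Lascoux--Leclerc--Thibon algorithm and graded representation theory}, Comm. Algebra 38 (2010).

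\bibitem{LP} N. Libedinsky, D. Plaza, \emph{Blob algebra approach to modular representation theory}, Proc. Lond. Math. Soc. 121 (2020); arXiv:1801.07200.

\bibitem{MGP} P. Martin, R. Green, A. Parker, \emph{Towers of recollement and bases for diagram algebras: planar diagrams and a little beyond}, J. Algebra 316 (2007), 392--452.

\bibitem{MS} P. Martin, H. Saleur, \emph{The blob algebra and the periodic Temperley--Lieb algebra}, Lett. Math. Phys. 30 (1994), 189--206.

\bibitem{MW} P. Martin, D. Woodcock, \emph{On the structure of the blob algebra}, J. Algebra 225 (2000), 957--988.

\bibitem{MRR} A. Morin-Duchesne, J. Rasmussen, D. Ridout, \emph{Boundary algebras and Kac modules for logarithmic minimal models}, Nuclear Phys. B 899 (2015).

\bibitem{Mo} S. Morrison, \emph{A formula for the Jones--Wenzl projections}, arXiv:1503.00384.

\bibitem{Pl} D. Plaza, \emph{Graded decomposition numbers for the blob algebra}, J. Algebra 394 (2013), 182--206; arXiv:1211.5278.

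\bibitem{PR} D. Plaza, S. Ryom-Hansen, \emph{Graded cellular bases for Temperley--Lieb algebras of type A and B}, J. Algebraic Combin. 40 (2014); arXiv:1203.2592.

\bibitem{PW} L. Poulain d'Andecy, R. Walker, \emph{Affine Hecke algebras and generalizations of quiver Hecke algebras of type B}, Proc. Edinb. Math. Soc. 63 (2020).

\bibitem{Sp} R. Spencer, \emph{The modular Temperley--Lieb algebra}, arXiv:2011.01328.

\bibitem{Sp2} R. Spencer, \emph{Modular valenced Temperley--Lieb algebras}, arXiv:2108.10011.

\bibitem{VV} M. Varagnolo, E. Vasserot, \emph{Canonical bases and affine Hecke algebras of type B}, Invent. Math. (2011).

\end{thebibliography}

\end{document}
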